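\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[thm]

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}
\newcommand{\PP}{\mathbb{CP}^1}

\title{On Disproving the $n$-Conjecture by\\ Pulling Back the Hypergeometric Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $n$-conjecture of Browkin and Brzezi\'nski, which extends the $abc$
conjecture to vanishing sums of $n$ integers and predicts the exponent $2n-5$,
is shown to be false. The exponent must be at least $2n-4$ for $n=10,11,12$,
for twelve further values of $n$ below $34$, and for every $n\ge34$. The
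polynomial form of the conjecture fails for the same values of~$n$. The
counterexamples are explicit. They are obtained by pulling back hypergeometric
equations to a sphere punctured at a harmonic quadruple of points, in two
different ways, and combining the resulting identities. The smallest is a
ten-term identity of degree~$32$, all of whose terms are products of powers of
$t$, $t-1$ and~$t+1$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider $n$ nonzero integers $a_1,\dots,a_n$ without a common factor, which
add up to zero although no proper subsum does. Their size is expected to be
bounded by a power of $\rad(a_1\cdots a_n)$, the product of the primes that
divide at least one of them. When $n=3$, the $abc$ conjecture says that any
power greater than the first will do. In 1994, Browkin and
Brzezi\'nski~\cite{BB94} proposed that for general~$n$ the critical exponent
is $2n-5$. This is known as the $n$-conjecture. (See also~\cite{Browkin00}.)

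The number $2n-5$ comes from a family of polynomial identities, by means of
which they proved that no smaller exponent is possible. The only general upper
bounds are for the polynomial analogue of the problem. There the theorem of
Stothers and Mason~\cite{Mason84,Stothers81} was extended to $n$ terms by
Voloch~\cite{Voloch85} and by Brownawell and Masser~\cite{BM86}, with the
constant $\frac12(n-1)(n-2)$. This equals $2n-5$ when $n=3,4$. Lebl and
Peters~\cite{LP11} showed that $2n-5$ is correct for every~$n$, if the terms
are distinct real monomials in $x$ and~$1-x$. Lower bounds have recently been
improved for the variants in which the $a_i$ are pairwise
coprime~\cite{HKS25}. For the $n$-conjecture itself, as far as we know, the
bound of 1994 has not been exceeded.

We show that the conjecture is false, both for integers and for polynomials.
If $w=t^2-1$, then
\begin{equation}
\label{eq:ten}
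\begin{split}
(t+1)^{27}(t-1)^5&-(t-1)^{27}(t+1)^5\\
&=2^{16}\bigl(t^{27}-t^5-11\,t^{15}w-55\,t^{13}w^3-13\,t^{11}w^5\bigr)\\
&\qquad+13312\,t^5w^{11}+3520\,t^3w^{13}+44\,t\,w^{15}.
\end{split}
\end{equation}
There are ten terms. At $t=2^k$ the largest has size about $t^{32}$, while the
radical of their product is $O(t^2)$. The exponent for $n=10$ is therefore at
least~$16$, and not~$15$. Our main theorem (Theorem~\ref{thm:main}) gives the
lower bound $2n-4$ for this and all sufficiently large values of~$n$.
Corollary~\ref{cor:curves} extends it to the function field of any complex
curve.

The method is taken from Maier's classification of the reductions of the Heun
equation to the hypergeometric equation~\cite{Maier05}, which built on work of
Kuiken~\cite{Kuiken79}. In that classification, a rational substitution is
controlled by the way it multiplies characteristic exponents, and only special
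configurations of four singular points admit a reduction. The harmonic
configuration admits two essentially different quadratic ones. We use both at
once. Each converts terminating hypergeometric series into sums of two products
of linear factors, and either one alone reproduces the identities
of~\cite{BB94}. When the two are combined, the series run in opposite
directions, and the cancellation of two coefficients in place of one is enough
to pass the bound $2n-5$. Double cancellations among the coefficients of these
series were used earlier by D'Angelo and Lebl~\cite{DL09} (see
also~\cite{LL10}), to produce new identities on three singular points that
attain that bound.

The results here are lower bounds, and say nothing against the $abc$
conjecture. They do not decide the $n$-conjecture for $3\le n\le9$,
$13\le n\le17$, $23\le n\le25$ or $n=33$. Nor do we claim that $2n-4$ is the
true exponent.

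\section{Preliminaries}

\subsection{The Conjectures}
\label{sec:conj}

Fix $n\ge3$. An $n$-tuple of nonzero integers, or of nonzero polynomials over a
field of characteristic zero, will be called \emph{admissible} if its entries
have greatest common divisor~$1$, their sum is zero, and no nonempty proper
subsum is zero. The two forms of the $n$-conjecture~\cite{BB94} are as follows.

\begin{enumerate}
\item[$(\mathrm{Z}_n)$] For every $\varepsilon>0$ there is a constant
$K=K(n,\varepsilon)$ such that every admissible $n$-tuple of integers satisfies
\[
\max_i|a_i|\le K\,\rad(a_1\cdots a_n)^{2n-5+\varepsilon}.
\]
\item[$(\mathrm{P}_n)$] Every admissible $n$-tuple of polynomials, not all
constant, satisfies
\[
\max_i\deg f_i\le(2n-5)(\nu-1),
\]
where $\nu$ is the number of distinct zeroes of $f_1\cdots f_n$.
\end{enumerate}

It is convenient to work with rational functions, so that the point at infinity
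plays no special role. The \emph{height} of a tuple of nonzero meromorphic
functions on a compact Riemann surface~$X$ is
\begin{equation}
\label{eq:height}
H(f_1,\dots,f_n)=-\sum_{p\in X}\min_i\ord_pf_i .
\end{equation}
It is unchanged if all the $f_i$ are multiplied by the same function. For
polynomials with no common zero, it is the largest of the degrees.

\subsection{The Harmonic Quadruple}
\label{sec:harmonic}

Let $\Sigma=\{0,\infty,1,-1\}\subset\PP$, which is a harmonic quadruple. By a
\emph{unit} we mean a nonzero element of $\mathbb{Q}(t)$ whose zeroes and poles
all lie in~$\Sigma$. Besides $t$ itself, two units will be used throughout:
\begin{equation}
\label{eq:ur}
r=\frac{t+1}{t-1},\qquad u=\frac{t^2-1}{2t}.
\end{equation}
Their orders at the points of $\Sigma$ are
\begin{equation}
\label{eq:orders}
\begin{array}{c|rrrr}
 & t=0 & t=\infty & t=1 & t=-1\\ \hline
t & 1 & -1 & 0 & 0\\
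r & 0 & 0 & -1 & 1\\
u & -1 & -1 & 1 & 1
\end{array}
\end{equation}
and they are related by
\begin{equation}
\label{eq:two}
\tfrac12\bigl(t-t^{-1}\bigr)=u,\qquad \tfrac12\bigl(r-r^{-1}\bigr)=u^{-1}.
\end{equation}
Three M\"obius automorphisms of $\Sigma$ will be needed. The substitution
$t\mapsto r$ replaces $u$ by~$1/u$. The other two act by
\begin{equation}
\label{eq:autos}
(t,r,u)\mapsto(-1/t,\,-1/r,\,u),\qquad (t,r,u)\mapsto(-t,\,1/r,\,-u).
\end{equation}

Each of the quadratic maps $t^2$ and $r^2$ takes $\Sigma$ onto
$\{0,1,\infty\}$, and is unramified outside~$\Sigma$. Up to permutations of
$0,1,\infty$, these are the two harmonic substitutions $t^2$ and $4t/(t+1)^2$
that appear in~\cite[\S\,6]{Maier05}. By~(\ref{eq:two}), the function $u^2$
factors through both of them.

\subsection{The Equations}
\label{sec:equations}

Let $a$ be an odd positive integer, and consider the hypergeometric equation
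\begin{equation}
\label{eq:hyper}
z(1-z)\frac{d^2y}{dz^2}+\Bigl(\frac12-z\Bigr)\frac{dy}{dz}+\frac{a^2}4\,y=0.
\end{equation}
It has exponents $0,\frac12$ at each of $z=0,1$, and exponents $\pm a/2$ at
$z=\infty$. The quartic substitution
\[
z=-u^2=-\frac{(t^2-1)^2}{4t^2},\qquad 1-z=\frac{(t^2+1)^2}{4t^2},
\]
doubles all these exponents. So the pulled-back equation has exponents $\pm a$
at $t=0,\infty$, and exponents $0,1$ at every other point. It is in fact an
Euler equation. Indeed, if $\theta=t\,d/dt$ then $(\theta u)^2=1+u^2$ and
$\theta^2u=u$, so that (\ref{eq:hyper}) becomes
\begin{equation}
\label{eq:euler}
\theta^2y=(1+u^2)\frac{d^2y}{du^2}+u\,\frac{dy}{du}=a^2y .
\end{equation}
The solutions $t^a,t^{-a}$ of this equation are units.

The solution $\frac12(t^a-t^{-a})$ is a symmetric polynomial in $t$ and~$-1/t$,
whose sum is $2u$ and whose product is~$-1$. It is therefore a polynomial
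$C_a(u)$, which is odd and of degree~$a$. Using this polynomial with both of
the relations~(\ref{eq:two}) gives two reduction formulas,
\begin{equation}
\label{eq:reductions}
2C_a(u)=t^a-t^{-a},\qquad 2C_a(1/u)=r^a-r^{-a}.
\end{equation}
Write $C_a(u)=\sum_jc(a,j)u^j$. Expanding at $t=1$, and
using~(\ref{eq:euler}), one finds
\begin{equation}
\label{eq:recurrence}
c(a,1)=a,\qquad c(a,j+2)=\frac{a^2-j^2}{(j+1)(j+2)}\,c(a,j).
\end{equation}
That is, $C_a(u)=au\,{}_2F_1\bigl(\frac{1-a}2,\frac{1+a}2;\frac32;-u^2\bigr)$.
Its coefficients are the absolute values of those of the Chebyshev
polynomial~$T_a$. In particular,
\begin{equation}
\label{eq:table}
\begin{aligned}
C_7&=7u+56u^3+112u^5+64u^7,\\
C_{11}&=11u+220u^3+1232u^5+2816u^7+2816u^9+1024u^{11},\\
C_{13}&=13u+364u^3+2912u^5+9984u^7+16640u^9+13312u^{11}+4096u^{13}.
\end{aligned}
\end{equation}

\section{Counterexamples to the $n$-Conjecture}
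\label{sec:main}

Let $\mathcal N$ be the set of integers $n$ satisfying one of
\[
10\le n\le12,\qquad 18\le n\le22,\qquad 26\le n\le32,\qquad n\ge34.
\]

\begin{thm}
\label{thm:main}
Let $n\in\mathcal N$.
\begin{enumerate}
\item[\rm(1)] There is an admissible $n$-tuple of polynomials in $\mathbb Z[t]$,
with no zeroes other than $t=0,1,-1$, in which the largest degree is $4n-8$.
\item[\rm(2)] There are a constant $\kappa>0$ and infinitely many admissible
$n$-tuples of integers such that
\[
\max_i|a_i|\ge\kappa\,\rad(a_1\cdots a_n)^{2n-4}.
\]
\end{enumerate}
Both $(\mathrm P_n)$ and $(\mathrm Z_n)$ are false.
\end{thm}

\begin{rem}
In part~(1) one has $\nu\le3$, so $(\mathrm P_n)$ would bound the degree by
$4n-10$. In part~(2) the tuples come from the substitution $t=2^k$.
\end{rem}

\begin{rem}
The entries of these tuples are not pairwise coprime, and for each~$n$ the
tuples lie on a single rational curve. So the theorem does not conflict with
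Vojta's generalization of the $abc$ conjecture~\cite{Vojta98}, which allows an
exceptional subvariety.
\end{rem}

The proof uses vanishing sums with two additional properties.

\begin{defn}
A \emph{unit equation} with $n$ terms is a tuple of units $(f_1,\dots,f_n)$ with
sum zero. It is \emph{primitive} if every linear relation
$\sum\lambda_if_i=0$ with constant coefficients has
$\lambda_1=\dots=\lambda_n$. It is \emph{oriented} if among its terms, $f_1$
has the least order at both $t=1$ and $t=-1$, and $f_n$ has the least order at
both $t=0$ and $t=\infty$. (Ties are allowed.)
\end{defn}

A primitive equation has no vanishing nonempty proper subsum. The following
proposition constructs primitive equations from the two
formulas~(\ref{eq:reductions}). Let $\sigma$ be an even positive integer, and
let
\begin{equation}
\label{eq:AB}
A(u)=\sum_{i=1}^p\alpha_i\,u^{s_i}C_{a_i}(u),\qquad
B(u)=\sum_{i=1}^q\beta_i\,u^{s_i'}C_{b_i}(u).
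\end{equation}
Here $p,q\ge1$, the $\alpha_i,\beta_i$ are nonzero rational numbers, and the
$a_i,b_i$ are odd positive integers. The shifts are even integers, subject to
\begin{equation}
\label{eq:shifts}
0=s_1<\dots<s_p,\qquad 0=s_1'<\dots<s_q',\qquad s_i+a_i<\sigma,\qquad
s_i'+b_i<\sigma .
\end{equation}
Then
\begin{equation}
\label{eq:E}
E(u)=A(u)-u^\sigma B(1/u)=\sum_{j\in J}e_ju^j,\qquad
J=\{1,3,\dots,\sigma-1\},
\end{equation}
and each $e_j$ is a linear form in the $\alpha_i,\beta_i$. Let $Z$ be the set of
$j\in J$ for which $e_j=0$.

\begin{prop}
\label{prop:pullback}
Suppose that the linear equations $e_j=0$, $j\in Z$, determine the vector
$(\alpha_1,\dots,\alpha_p,\beta_1,\dots,\beta_q)$ up to a constant factor. Then
\begin{equation}
\label{eq:uniteq}
\sum_{i=1}^p\alpha_iu^{s_i}\bigl(t^{a_i}-t^{-a_i}\bigr)
-\sum_{i=1}^q\beta_iu^{\sigma-s_i'}\bigl(r^{b_i}-r^{-b_i}\bigr)
-2\sum_{j\in J\setminus Z}e_ju^j=0,
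\end{equation}
with its parentheses expanded and its terms suitably ordered, is a primitive
oriented unit equation. Its number of terms and its height are
\begin{equation}
\label{eq:count}
n=2(p+q)+\tfrac12\sigma-|Z|,\qquad H=2\sigma .
\end{equation}
In particular, $H=4n-8$ if $|Z|=2(p+q)-2$.
\end{prop}

\begin{proof}
The identity follows from (\ref{eq:reductions}) and~(\ref{eq:E}), and the
formula for $n$ is a count of its terms.

Orders are read off from~(\ref{eq:orders}). At $t=\pm1$, the terms in the three
sums have orders equal to $s_i$, at least $\sigma-s_i'-b_i$, and equal to~$j$,
respectively. By~(\ref{eq:shifts}) the least of these is~$0$, and
$\alpha_1t^{a_1}$ attains it at both points. At $t=0,\infty$, the orders are at
least $-s_i-a_i$, equal to $-\sigma+s_i'$, and equal to~$-j$, respectively. The
least is $-\sigma$, and $-\beta_1u^\sigma r^{b_1}$ attains it at both points. So
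the equation is oriented if these two terms are placed first and last, and
$H=2\sigma$.

Any linear relation among the terms can be written as
\begin{equation}
\label{eq:relation}
\sum_iu^{s_i}\bigl(\lambda_it^{a_i}-\lambda_i't^{-a_i}\bigr)
-\sum_iu^{\sigma-s_i'}\bigl(\mu_ir^{b_i}-\mu_i'r^{-b_i}\bigr)
-2\sum_{j\in J\setminus Z}\eta_ju^j=0 .
\end{equation}
Apply the first automorphism in~(\ref{eq:autos}), and subtract the result
from~(\ref{eq:relation}). Since the $a_i,b_i$ are odd, this leaves
\[
\sum_i(\lambda_i-\lambda_i')\,u^{s_i}\bigl(t^{a_i}+t^{-a_i}\bigr)
=\sum_i(\mu_i-\mu_i')\,u^{\sigma-s_i'}\bigl(r^{b_i}+r^{-b_i}\bigr).
\]
The second automorphism in~(\ref{eq:autos}) changes the sign of the left side
and fixes the right side. Hence both sides vanish. The functions
$u^{s_i}(t^{a_i}+t^{-a_i})$ have distinct orders $s_i$ at $t=1$, so
$\lambda_i=\lambda_i'$. The functions $u^{\sigma-s_i'}(r^{b_i}+r^{-b_i})$ have
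distinct orders $s_i'-\sigma$ at $t=\infty$, where $r=1$, so $\mu_i=\mu_i'$.

By~(\ref{eq:reductions}), the relation~(\ref{eq:relation}) now reads
\[
\sum_i\lambda_iu^{s_i}C_{a_i}(u)-\sum_i\mu_iu^{\sigma-s_i'}C_{b_i}(1/u)
=\sum_{j\in J\setminus Z}\eta_ju^j .
\]
So $(\lambda,\mu)$ satisfies the linear equations indexed by~$Z$. By hypothesis
$(\lambda,\mu)=c\,(\alpha,\beta)$ for some constant~$c$, and then
$\eta_j=c\,e_j$. The relation is thus a multiple of~(\ref{eq:uniteq}).
\end{proof}

By scaling the coefficients one expects to cancel only $p+q-1$ of the~$e_j$.
The next lemma exhibits three cases in which twice as many cancel.

\begin{lem}
\label{lem:blocks}
For each of $n=10,11,12$, there is a primitive oriented unit equation with $n$
terms and height $4n-8$.
\end{lem}

\begin{proof}
Let $F=C_{11}$ and $G=C_{13}-52u^2C_7$. By~(\ref{eq:table}),
\begin{align*}
F&=11u+220u^3+1232u^5+2816u^7+2816u^9+1024u^{11},\\
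G&=13u+4160u^7+13312u^9+13312u^{11}+4096u^{13}.
\end{align*}
Each has two equal consecutive coefficients. Aligning these pairs gives
\begin{subequations}
\begin{align}
F(u)-u^{16}F(1/u)&=11u+220u^3+208u^5-208u^{11}-220u^{13}-11u^{15},
\label{eq:b10}\\
11\,G(u)-52\,u^{18}F(1/u)&=143u-7488u^7-19008u^{13}-11440u^{15}-572u^{17},
\label{eq:b11}\\
G(u)-u^{20}G(1/u)&=13u+64u^7-64u^{13}-13u^{19}.
\label{eq:b12}
\end{align}
\end{subequations}
These are of the form~(\ref{eq:E}), they satisfy~(\ref{eq:shifts}), and their
data are
\[
\begin{array}{c|ccccc}
 & \sigma & p+q & Z & n & H\\ \hline
(\ref{eq:b10}) & 16 & 2 & \{7,9\} & 10 & 32\\
(\ref{eq:b11}) & 18 & 3 & \{3,5,9,11\} & 11 & 36\\
(\ref{eq:b12}) & 20 & 4 & \{3,5,9,11,15,17\} & 12 & 40
\end{array}
\]

It remains to check the hypothesis of Proposition~\ref{prop:pullback}.
In~(\ref{eq:b10}), the equation $e_7=0$ says that $\alpha_1=\beta_1$.
In (\ref{eq:b11}) and~(\ref{eq:b12}), the polynomial $u^\sigma B(1/u)$ has no
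term of degree less than~$7$, whatever the $\beta_i$ may be. So $e_3=0$ says
that $364\alpha_1+7\alpha_2=0$, i.e., that $A=\alpha_1G$. In~(\ref{eq:b12}),
since $\deg A\le13$, the equation $e_{17}=0$ says in the same way that
$B=\beta_1G$. In both cases $e_9=0$ then determines $\beta_1$ in terms
of~$\alpha_1$.
\end{proof}

The purpose of the orientation is that it allows equations to be joined end to
end, with no loss of height.

\begin{prop}
\label{prop:join}
If there are primitive oriented unit equations with $n$ and $n'$ terms, of
heights $H$ and~$H'$, then there is one with $n+n'-2$ terms and height $H+H'$.
\end{prop}

\begin{proof}
Let the equations be $(f_1,\dots,f_n)$ and $(g_1,\dots,g_{n'})$. After
multiplying each by a unit, we may assume that $f_n=1$ and $g_1=-1$. Then
\begin{equation}
\label{eq:joined}
(f_1,\dots,f_{n-1},\,g_2,\dots,g_{n'})
\end{equation}
is a unit equation. Since the given equations are oriented, the $f_i$ have no
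poles at $t=0,\infty$, the $g_j$ have no poles at $t=\pm1$, and
\[
H=-\ord_1f_1-\ord_{-1}f_1,\qquad H'=-\ord_0g_{n'}-\ord_\infty g_{n'} .
\]
At $t=\pm1$ one has $\ord f_1\le\ord f_n=0\le\ord g_j$, so $f_1$ has the least
order among all the terms of~(\ref{eq:joined}). Likewise $g_{n'}$ has the least
order at $t=0,\infty$. So (\ref{eq:joined}) is oriented, and has height $H+H'$.

Suppose that $\sum_{i<n}\lambda_if_i+\sum_{j>1}\mu_jg_j=0$. The first sum can
have poles only at $t=\pm1$, and the second only at $t=0,\infty$. Hence the
first equals a constant~$c$, and the second equals~$-c$. That is,
\[
\sum_{i<n}\lambda_if_i-cf_n=0,\qquad -cg_1+\sum_{j>1}\mu_jg_j=0 .
\]
The primitivity of the given equations implies that every $\lambda_i$ and every
$\mu_j$ equals~$-c$. So (\ref{eq:joined}) is primitive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under the joining of Proposition~\ref{prop:join}, both $n-2$ and $H$ are
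additive, so the relation $H=4(n-2)$ is preserved. Joining $m$ of the equations
of Lemma~\ref{lem:blocks} gives every value of $n-2$ from $8m$ to~$10m$. The
union of these ranges over $m\ge1$ consists of $8$--$10$, $16$--$20$,
$24$--$30$, and all integers from $32$ on. So for each $n\in\mathcal N$ there
is a primitive unit equation with $n$ terms and height $H=4n-8$.

Multiply this equation by a unit, chosen so that the least order of its terms at
each of $t=0,1,-1$ is zero, and so that denominators are cleared. The terms
become polynomials
\[
f_i=c_i\,t^{x_i}(t-1)^{y_i}(t+1)^{z_i},\qquad c_i\in\mathbb Z\setminus\{0\},
\]
with no common zero. Their largest degree is~$H$, and by primitivity they form
an admissible tuple. This proves~(1). Since $4n-8>2(2n-5)$, the statement
$(\mathrm P_n)$ is false.

As the $f_i$ have no common zero, there are $h_i\in\mathbb Z[t]$ and a positive
integer~$D$ such that $\sum h_if_i=D$. For $k\ge1$, let $d_k$ be the greatest
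common divisor of the nonzero integers $f_i(2^k)$, and put
$a_i=f_i(2^k)/d_k$. These integers have sum zero and no common factor. Each of
the finitely many nonempty proper subsums of the $f_i$ is a nonzero polynomial,
and so has finitely many zeroes. Therefore $(a_1,\dots,a_n)$ is admissible for
all large~$k$.

Because $d_k$ divides~$D$, there is a $\kappa_1>0$ such that
\[
\max_i|a_i|\ge\kappa_1\,2^{kH}=\kappa_1\,(4^k)^{2n-4}
\]
for all large~$k$. On the other hand, every prime factor of $a_1\cdots a_n$
divides $2c_1\cdots c_n(4^k-1)$, so
\[
\rad(a_1\cdots a_n)\le\kappa_2\,4^k,\qquad \kappa_2=2|c_1\cdots c_n| .
\]
This proves~(2), with $\kappa=\kappa_1\kappa_2^{-(2n-4)}$. Moreover, if
$0<\varepsilon<1$ then the ratio of $\max_i|a_i|$ to
$\rad(a_1\cdots a_n)^{2n-5+\varepsilon}$ is at least a positive constant times
$4^{k(1-\varepsilon)}$, which is unbounded. So $(\mathrm Z_n)$ is false.
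\end{proof}

The identity~(\ref{eq:ten}) is the case $n=10$ written out. It is obtained from
(\ref{eq:b10}) by substituting~(\ref{eq:reductions}) and multiplying through by
$2(2t)^{16}$. As a numerical check, at $t=2$ both of its sides equal
$3^{27}-3^5=7625597484744$.

\section{A Generalization}
\label{sec:curves}

Let $X$ be a compact Riemann surface of genus~$g$, and $S\subset X$ a finite
set. An $S$-unit is a nonzero meromorphic function with all its zeroes and poles
in~$S$. The theorem of Brownawell and Masser~\cite{BM86} states that if
$S$-units $f_1,\dots,f_n$ have sum zero, and no nonempty proper subsum vanishes,
then
\begin{equation}
\label{eq:BM}
H(f_1,\dots,f_n)\le\tfrac12(n-1)(n-2)\max\{0,\,2g-2+|S|\}.
\end{equation}
One might hope to rescue the constant $2n-5$ in this setting by adding an error
term that depends on $X$ and~$n$. This is not possible on any surface.

\begin{cor}
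\label{cor:curves}
Let $n\in\mathcal N$, $0<c<2n-4$, and $K>0$. On every compact Riemann surface
$X$ there are a finite set $S$ and $S$-units $f_1,\dots,f_n$, with sum zero and
no vanishing nonempty proper subsum, such that
\[
H(f_1,\dots,f_n)>c\,(2g-2+|S|)+K .
\]
\end{cor}

\begin{proof}
Choose a nonconstant meromorphic function $\varphi$ on~$X$, of degree~$\delta$.
Substitute $t=\varphi^N$ in the polynomials of Theorem~\ref{thm:main}(1). The
subsum condition is preserved, and the height becomes $(4n-8)N\delta$. The terms
are $S$-units, where $S$ is the set of points at which $\varphi$ equals $0$,
$\infty$, or a $2N$th root of unity. So $|S|\le(2N+2)\delta$, and
\[
H-c\,(2g-2+|S|)\ge2N\delta\,(2n-4-c)-c\,(2g-2+2\delta).
\]
The right side exceeds $K$ when $N$ is large.
\end{proof}

For $n\in\mathcal N$, the best constant in~(\ref{eq:BM}) thus lies between
$2n-4$ and $\frac12(n-1)(n-2)$.

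\section{The Browkin--Brzezi\'nski Identities}
\label{sec:BB}

The identities from which the exponent $2n-5$ originated are the case of a
single reduction formula. Take $a=2n-5$ in the first of the
formulas~(\ref{eq:reductions}), multiply by~$t^a$, and put $x=t^2$. The result
is
\begin{equation}
\label{eq:BB}
x^a-1=\sum_{j=1,3,\dots,a}2^{1-j}c(a,j)\,x^{(a-j)/2}(x-1)^j .
\end{equation}
This has $n$ terms, degree $2n-5$, and $\nu=2$. Up to a change of variable, it is
the identity used in~\cite{BB94}.

The comparison shows where the improvement comes from. In units of $H/2$, each
power of $u$ in an identity such as~(\ref{eq:uniteq}) costs one term and
contributes~$2$. The pair $t^a,t^{-a}$ contributes an additional~$1$ at the
low end of the range of powers, since at $t=\pm1$ its two members have order~$0$,
whereas $C_a(u)$ has order~$1$. A pair $r^b,r^{-b}$ makes the same contribution
at the high end. It costs two more terms, but this cost is recovered if it
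cancels two powers of~$u$.

The second pair is not a function of $t^2$, and so it requires a fourth singular
point. This agrees with the theorem of Lebl and Peters~\cite{LP11} quoted
in~\S\,\ref{sec:intro}, according to which three singular points do not suffice
over the real numbers.

\section{The Case of Two Hypergeometric Equations}
\label{sec:two}

When $p=q=1$, the condition for two consecutive coefficients to cancel can be
written as a single Diophantine equation. It shows that (\ref{eq:b10}) is the
first of infinitely many identities of its kind, none of which needs the joining
construction.

\begin{thm}
\label{thm:two}
Let $a,b,j,l$ be odd positive integers, and put $\sigma=j+l+2$. Suppose that
$j+2\le a<\sigma$ and $l+2\le b<\sigma$. There is a constant $\beta$ for which
the coefficients of $u^j$ and $u^{j+2}$ in $C_a(u)-\beta u^\sigma C_b(1/u)$ both
vanish, if and only if
\begin{equation}
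\label{eq:dioph}
(a^2-j^2)(b^2-l^2)=(j+1)(j+2)(l+1)(l+2).
\end{equation}
In that case {\rm(\ref{eq:uniteq})} is a primitive unit equation with
$H\ge4n-8$. Every solution has $\sigma\ge16$, with equality only for
$(a,b,j,l)=(11,11,7,7)$; and there are infinitely many solutions.
\end{thm}

\begin{proof}
The two coefficients are $c(a,j)-\beta c(b,l+2)$ and $c(a,j+2)-\beta c(b,l)$,
and the four numbers $c(\cdot,\cdot)$ occurring in them are positive rationals.
So they can vanish together if and only if
\[
\frac{c(a,j+2)}{c(a,j)}\cdot\frac{c(b,l+2)}{c(b,l)}=1 .
\]
By~(\ref{eq:recurrence}), this is~(\ref{eq:dioph}). The constant $\beta$ is then
unique and nonzero, so Proposition~\ref{prop:pullback} applies with $|Z|\ge2$.
It gives $n\le\frac12\sigma+2$ and $H=2\sigma\ge4n-8$.

Odd squares are congruent to $1$ modulo~$8$, so the left side
of~(\ref{eq:dioph}) is divisible by~$64$. Hence $64$ divides $(j+1)(l+1)$, and
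$\sigma=(j+1)+(l+1)\ge16$. Equality forces $j=l=7$. Then
$(a^2-49)(b^2-49)=72^2$, with each factor in $\{32,72,120,176\}$, so $a=b=11$.

Finally, if $a=b$ and $j=l$, then (\ref{eq:dioph}) reduces to
$a^2=2j^2+3j+2$. With $\xi=4j+3$, this is the Pell equation
\[
\xi^2-8a^2=-7 .
\]
It has the solution $(\xi,a)=(31,11)$. The map
$(\xi,a)\mapsto(17\xi+48a,\,6\xi+17a)$ takes positive solutions to larger ones,
and preserves the conditions that $\xi\equiv7\pmod 8$ and that $a$ be odd. So
there are infinitely many solutions with $j,a$ odd and $j\ge7$. For these,
$a^2=2j^2+3j+2$ implies $j+2\le a\le2j+1<\sigma$.
\end{proof}

The next solution in this sequence is $(a,j)=(373,263)$. An unsymmetric solution
is $(a,b,j,l)=(7,19,3,15)$, which gives a second counterexample with $n=12$.

By~(\ref{eq:count}), any instance of Proposition~\ref{prop:pullback} with
$|Z|>2(p+q)-2$ would have $H>4(n-2)$. Joining copies of it would then rule out
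every exponent of the form $2n+O(1)$. We do not know whether such an instance
exists.

\end{document}
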